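# A Short Proof of the Phase Transition for Activated Random Walks

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short, self-contained proof of the theorem of Rolla and Sidoravicius on the phase transition of activated random walks. The lower bound $\lambda/(1+\lambda)$ for the critical density is obtained in every dimension and for every jump distribution. It comes from one inequality, valid at each fixed time: a site is at least $\lambda$ times as likely to hold a sleeping particle as to have been visited and be empty. The inequality is proved by changing a single instruction. The argument stays with the continuous-time evolution, and uses neither the abelian property nor any stabilization procedure.

## 1. Introduction

In the activated random walk model, each site of $\mathbb Z^d$ starts with an independent Poisson$(\mu)$ number of active particles. An active particle jumps at rate $1$, with displacement drawn from a distribution $p$ such that $p(0)<1$. While alone at its site, it also becomes passive at rate $\lambda>0$. A passive particle stays put until another particle lands on it, which makes it active again.

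We say that a site *fixates* if it holds no active particle from some time on. The system *fixates* if almost surely all sites do.

**Theorem 1.** *Fix $d\geqslant1$, $\lambda>0$ and $p$. There is $\mu_c\in\left[\frac{\lambda}{1+\lambda},\infty\right]$ such that the system fixates for $\mu<\mu_c$, while for $\mu>\mu_c$ almost surely no site fixates. If $d=1$ and $p$ has finite range, then $\mu_c\leqslant1$.*

This contains Theorem 1.1 of Rolla's thesis [6], obtained jointly with Sidoravicius (see also [8]). There, positivity of $\mu_c$ is stated for finite-range walks on $\mathbb Z$, and the bound $\frac\lambda{1+\lambda}$ for nearest-neighbor ones. The proof sets a trap for each particle in turn. Sidoravicius and Teixeira [10] later proved $\mu_c>0$ for simple random walks in higher dimensions by a multiscale analysis.

The simplest earlier proof that we know is that of Stauffer and Taggi [11], which gives $\mu_c\geqslant\frac\lambda{1+\lambda}$ in all dimensions. It is presented in [7, §7] and refined in [5]. Like the original proof, it takes place in an auxiliary model where sites may be updated in any order. One needs the abelian property of that model, for both ordinary and "weak" stabilization. One also needs a theorem identifying its stabilizability with fixation of the particle system [8, Lemma 4].

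Here the auxiliary model is not needed. We show directly that, at every time $t$,

$$
\lambda\,\mathbb P(x\text{ has been occupied but is empty at time }t)\;\leqslant\;\mathbb P(x\text{ holds a passive particle at time }t).
$$

Occupied sites have density at most $\mu$ at any time. Hence the sites that are ever occupied have density at most $\mu+\mu/\lambda$. For $\mu<\frac\lambda{1+\lambda}$ some sites are therefore never reached, and a zero-one law gives fixation.

Section 2 fixes the notation. Section 3 constructs the process and proves the inequality. Theorem 1 is proved in Section 4, and Section 5 compares the argument with earlier ones. No result about activated random walks is assumed.

## 2. The process and its finite approximations

Following [6], we write $\eta^A_t(x)$, $\eta^B_t(x)$ and $\eta^{AB}_t(x)$ for the passive, active and total numbers of particles at $x$ at time $t$. All particles start active, and $\eta_0(x)$ is their initial number at $x$. A passive particle is thus always alone.

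With finitely many particles, the rules above define a Markov chain with bounded rates. Let $\mathbb P^\mu_M$ be its law when only the particles starting in $[-M,M]^d$ are kept. The law $\mathbb P^\mu$ of the infinite system is characterized by

$$
\mathbb P^\mu(E)=\lim_{M\to\infty}\mathbb P^\mu_M(E) \tag{1}
$$

for all events $E$ that depend on finitely many sites during a bounded time interval. In [6] the existence of $\mathbb P^\mu$ is obtained by adapting Andjel's construction [2]. For completeness we prove it in Lemma 4.

## 3. A graphical construction that is monotone at all times

Each site has a stack of envelopes, which say what to do, and a family of clocks, which say when. More precisely, we take the following objects, independent of each other and of $\eta_0$.

- Envelopes $F_{x,j}$, for $x\in\mathbb Z^d$ and $j\geqslant1$. Each equals $\mathfrak s$ (a *sleep envelope*) with probability $\frac\lambda{1+\lambda}$, and equals $z\in\mathbb Z^d$ (a *jump envelope*) with probability $\frac{p(z)}{1+\lambda}$.
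- Poisson clocks $(x,i)$ of rate $1+\lambda$, for $x\in\mathbb Z^d$ and $i\geqslant 1$. Almost surely no two ring together.

**Rule.** *When clock $(x,i)$ rings, site $x$ opens its next envelope if it holds at least $i$ active particles.* An envelope $z$ sends one particle to $x+z$. A sleep envelope makes the particle at $x$ passive if it is alone, and otherwise has no effect.

Suppose for now that there are finitely many particles. Site $x$ opens envelopes at rate $(1+\lambda)\eta^B_t(x)$, and unopened envelopes are independent of the past. So the rule produces the Markov chain of Section 2.

Let $h_t(x)$ be the number of envelopes opened at $x$ during $[0,t]$, and let $J_t(x,z)=\#\{j\leqslant h_t(x):F_{x,j}=z\}$. Let $r_t(x)$ count the particles received by $x$ up to time $t$, including the initial ones. Then

$$
r_t(x)=\eta_0(x)+\sum_z J_t(x-z,z),\qquad \eta^{AB}_t(x)=r_t(x)-\sum_z J_t(x,z). \tag{2}
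$$

Moreover,

$$
\eta^A_t(x)=1\iff \eta^{AB}_t(x)=1\text{ and the last envelope opened at }x\text{ is }\mathfrak s. \tag{3}
$$

The direct implication is clear. For the converse, $x$ was occupied when that envelope was opened, and no particle has left since. So it held exactly one particle, which fell asleep and has not been disturbed.

From (2) and (3) we get the property on which all comparisons rest:

$$
\text{given the list of envelopes opened at }x,\quad \eta^B_t(x)\text{ is a nondecreasing function of }r_t(x). \tag{4}
$$

We now show that two modifications can only delay the evolution. One is to remove particles. The other applies to a site that is empty at time $t$, and is to put the last particle that left it to sleep instead.

**Lemma 2 (monotonicity).** *Fix $t$, and run two finite systems $(\eta_0,F)$ and $(\eta_0',F')$ with the same clocks. Assume one of the following.*

*(a) $\eta_0'\leqslant\eta_0$ and $F'=F$.*

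*(b) $\eta_0'=\eta_0$, the envelopes $F'$ are obtained from $F$ by setting $F'_{x,k}=\mathfrak s$ for one pair $(x,k)$, and the unprimed system has $h_t(x)=k$ and $\eta^{AB}_t(x)=0$.*

*Then $h'_s\leqslant h_s$ and $r'_s\leqslant r_s$ at all sites, for all $s\leqslant t$.*

**Proof.** Every jump envelope of $F'$ appears at the same place in $F$. So by (2), $h'_s\leqslant h_s$ implies $r'_s\leqslant r_s$.

Suppose that $h'\leqslant h$ first fails at time $s\leqslant t$, at site $y$. A clock at $y$ rang at time $s$, and only the primed system responded. Thus, just before $s$, we have $h'(y)=h(y)$ and $r'(y)\leqslant r(y)$, and yet the primed system has strictly more active particles at $y$. By (4), the two lists of envelopes opened at $y$ must differ.

This forces case (b), with $y=x$ and $h'(x)=h(x)=k$ just before $s$. In the unprimed system no particle leaves $x$ during $[s,t]$, so $x$ is already empty just before $s$. The two lists differ only in their last entry, so by (2) the primed system has at most one particle at $x$. By (3) it has no active particle there, a contradiction. $\square$

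The next proposition is the heart of the proof. Informally, the last particle to leave an empty site was $\lambda$ times as likely to fall asleep as to jump. Had it done so, Lemma 2 shows that it would still be asleep.

**Proposition 3 (the last envelope).** *For every finite initial configuration, every site $x$ and every time $t$,*

$$
\lambda\,\mathbb P\bigl(r_t(x)\geqslant1,\ \eta^{AB}_t(x)=0\bigr)\;\leqslant\;\mathbb P\bigl(\eta^A_t(x)=1\bigr). \tag{5}
$$

**Proof.** The two events are the disjoint unions, over $k\geqslant1$, of

$$
E_k=\{h_t(x)=k,\ \eta^{AB}_t(x)=0\}\qquad\text{and}\qquad S_k=\{h_t(x)=k,\ \eta^A_t(x)=1\}.
$$

Fix $k$, and let the primed system be obtained by setting $F'_{x,k}=\mathfrak s$. Let $S'_k$ be the event that $S_k$ occurs in the primed system. It is independent of $F_{x,k}$, and by (3) we have $S_k=S'_k\cap\{F_{x,k}=\mathfrak s\}$.

Suppose $E_k$ occurs, and let $\sigma\leqslant t$ be the time at which $F_{x,k}$ is opened. No particle leaves $x$ during $(\sigma,t]$, so $x$ is empty throughout $[\sigma,t]$. Thus $F_{x,k}$ is a jump envelope that removes the only particle at $x$, and nothing lands on $x$ during $[\sigma,t]$.

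The two systems coincide before $\sigma$, so in the primed system that particle becomes passive at time $\sigma$. By Lemma 2(b),

$$
r'_t(x)\leqslant r_t(x)=r_{\sigma-}(x)=r'_{\sigma-}(x),
$$

so it is not disturbed up to time $t$. This shows that $E_k\subseteq S'_k\cap\{F_{x,k}\neq\mathfrak s\}$. Therefore

$$
\lambda\,\mathbb P(E_k)\leqslant\frac{\lambda}{1+\lambda}\,\mathbb P(S'_k)=\mathbb P(S_k),
$$

and (5) follows by summing over $k$. $\square$

It remains to pass to the infinite system. Let $\eta_0$ be i.i.d. Poisson$(\mu)$. For finite $V\subseteq\mathbb Z^d$, a superscript $V$ refers to the system started from $\eta_0\mathbf 1_V$. All these systems use the same clocks and envelopes. By Lemma 2(a), $h^V$ and $r^V$ increase to limits $h$ and $r$ as $V\uparrow\mathbb Z^d$. The limits are suprema over all finite $V$, so they are translation-covariant functions of $\eta_0$, the clocks and the envelopes.

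**Lemma 4 (the infinite system).** *Almost surely, for every $x$ and $t$, the trajectories on $[0,t]$ of $h^V(x)$, $r^V(x)$ and the state of $x$ are the same for all large $V$. The limiting process satisfies*

$$
\mathbb E\,\eta^{AB}_t(0)=\mu. \tag{6}
$$

**Proof.** At time $s$, a site $y$ holds at most $r^V_s(y)$ active particles, and each jumps to $x$ at rate $p(x-y)$. So $f(t)=\sup_x\mathbb E\,r^V_t(x)$ satisfies $f(t)\leqslant\mu+\int_0^tf(s)\,ds$. Also $f(t)\leqslant\mu+\mu|V|t<\infty$. Gronwall's inequality gives $f(t)\leqslant\mu e^t$, and so $\mathbb E\,r_t(x)\leqslant\mu e^t$ by monotone convergence. In particular $r$ is almost surely finite.

Whatever $V$ is, during $[0,t]$ site $x$ can respond only to the clocks $(x,i)$ with $i\leqslant r_t(x)$. These ring finitely many times, which leaves finitely many possible trajectories for $h^V(x)$ on $[0,t]$. The trajectory is monotone in $V$, so it eventually stops changing.

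The first identity in (2) passes to the limit by monotone convergence. As $r_t(x)<\infty$, only finitely many sites contribute to it up to time $t$. Hence the trajectory of $r^V(x)$ also stops changing, and by (2) and (3) so does that of the state of $x$.

Finally, $\mathbb E J_t(-z,z)=\mathbb E J_t(0,z)$ by translation invariance, and the sum of these numbers over $z$ is at most $\mu e^t$. Taking expectations in (2) gives (6). $\square$

Since every local trajectory is eventually constant in $V$, the law of the limiting process satisfies (1). For the same reason the rule, properties (2)–(4), Lemma 2(a) and inequality (5) all hold for the infinite system.

## 4. The phase transition

We now prove Theorem 1. We first characterize fixation by the number of opened envelopes and deduce the existence of $\mu_c$. We then prove the two bounds.

**Fixation of a site.** Let $h_\infty(x)=\lim_{t\to\infty}h_t(x)$, and define $r_\infty(x)$ likewise. Then $x$ fixates if and only if $h_\infty(x)<\infty$. Indeed, a site without active particles opens no envelopes. Conversely, once $x$ has stopped opening envelopes, $\eta^B_t(x)$ is nondecreasing by (4). It must then stay at zero, or else the next ring of clock $(x,1)$ would open another envelope.

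A site that fixates eventually holds at most one particle. By (2), it has $r_\infty(x)\leqslant h_\infty(x)+1<\infty$.

**The zero-one law.** Let $N_x$ be the event that $x$ does not fixate, and choose $z\ne0$ with $p(z)>0$. Almost surely, infinitely many envelopes at the origin equal $z$. On $N_0$ they are all opened, so $r_\infty(z)=\infty$ and $N_z$ occurs. Since $\mathbb P(N_0)=\mathbb P(N_z)$, the event $N_0$ is invariant, up to a null set, under translation by $z$.

The initial numbers of particles, the clocks and the envelopes are i.i.d. over the sites, so this translation is ergodic. Hence $\mathbb P(N_0)\in\{0,1\}$. By translation invariance, either almost surely all sites fixate or almost surely none does.

**The critical density.** For $\mu'<\mu$, couple the Poisson configurations so that $\eta'_0\leqslant\eta_0$. Lemma 2(a) gives $h'_\infty\leqslant h_\infty$, so fixation at $\mu$ implies fixation at $\mu'$. With the zero-one law, this shows that

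$$
\mu_c=\sup\{\mu\geqslant0:\text{the system fixates}\}
$$

separates the two regimes as claimed.

**The lower bound.** By (5) and (6), for every $t$,

$$
\mathbb P\bigl(r_t(0)\geqslant1\bigr)\;\leqslant\;\mathbb P\bigl(\eta^{AB}_t(0)\geqslant1\bigr)+\frac1\lambda\,\mathbb P\bigl(\eta^A_t(0)=1\bigr)\;\leqslant\;\mu\,\frac{1+\lambda}{\lambda}.
$$

Suppose $\mu<\frac\lambda{1+\lambda}$ and let $t\to\infty$. With positive probability the origin is never occupied, in which case it fixates. By the zero-one law the system fixates. Thus $\mu_c\geqslant\frac\lambda{1+\lambda}$.

**The upper bound.** Let $d=1$ and let $p$ be supported on $\{-R,\dots,R\}$. Suppose that the system fixates at $\mu=1$. For $L>2R$, the interval $\{1,\dots,L\}$ eventually holds at most $L$ particles. Particles can jump out of it only from the $R$ sites at either end, so

$$
\sum_{x=1}^L\eta_0(x)-L\;\leqslant\;\sum_{x=1}^{R}\bigl(h_\infty(x)+h_\infty(L+1-x)\bigr).
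$$

By the central limit theorem, the left side exceeds $\sqrt L$ with probability tending to a positive constant. The right side does so with probability at most $2R\,\mathbb P\bigl(h_\infty(0)>\sqrt L/(2R)\bigr)$, which tends to zero. This contradiction shows that there is no fixation at $\mu=1$, so $\mu_c\leqslant1$.

Theorem 1 is proved. $\square$

## 5. Concluding remarks

The new steps, to our knowledge, are Lemma 2(b) and the fixed-time inequality (5). The closest earlier statement is the lower bound in [11, Theorem 3.1]. It says that, after a finite set is stabilized, the probability that a site holds a sleeping particle is at least $\frac\lambda{1+\lambda}$ times the probability that it was toppled. The idea of bounding $\mu_c$ by comparing visited sites with sleeping particles is due to Stauffer and Taggi.

The other ingredients are known. Stacks of instructions go back to Diaconis and Fulton [3] and were brought to this model in [6]. Monotonicity at fixed times appears, with different clocks, in [6, 8], and a site-wise construction of the infinite system is in [7, §11]. The first-failure argument of Lemma 2 is modeled on the proof of the least action principle [8, Lemma 1]. The special role of the last instruction used at a site is exploited, for stabilizations, in [4, 12]. The zero-one law and the upper bound follow [6, 8].

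The earlier proofs also need a monotone coupling in continuous time, a non-explosion bound and the zero-one law. They use them to prove that fixation is equivalent to stabilizability, as in [8, Lemma 4]. Here these same preliminaries, together with the change of one envelope, already give the theorem. This removes the abelian property, the equivalence itself, the traps or weak stabilization, and the averaging over large boxes. It is not even necessary to know that finite systems stabilize.

In [6], absence of fixation is also described as every site holding at least two particles at arbitrarily large times. This follows as well. A site that does not fixate opens infinitely many sleep envelopes, and by (3) it must hold two particles to open the envelope that follows each of them.

The bound $\mu_c\leqslant1$ is the only place where we used $d=1$ or finite range. For its extension to higher dimensions, which is not part of the theorem in [6], see Amir and Gurel-Gurevich [1] and Shellef [9].
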